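\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nn}{\mathcal{N}}
\begin{document}

\title[Short proofs of $L^\infty$ and $C^k$ ill-posedness]{Short proofs of $L^\infty$ ill-posedness for singular transport and of $C^k$ ill-posedness for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgindi and Masmoudi showed that transport equations forced by a singular integral are strongly ill-posed in $L^\infty$, and that the 2d Euler equations are strongly ill-posed in $C^k$, $k\geq1$, on the plane, the torus and smooth bounded domains. We give short proofs of both theorems. For the Euler equations we follow one Fourier coefficient of the velocity on small circles around one particle. One explicit datum and one inequality treat every $k$ and every domain, with no singular integral estimate, no symmetry of the solution and no gluing. The linear theorem follows from Taylor's formula along trajectories.
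\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ill-posedness in spaces built on $L^\infty$}
A Cauchy problem is called \emph{strongly ill-posed} in a space $X$ if, for every $\epsilon>0$, some regular datum of size at most $\epsilon$ in $X$ has a solution of size at least $1/\epsilon$ in $X$ before time $\epsilon$. A sharper failure is nonexistence: the datum lies in $X$, but the solution, which is unique in a larger class, leaves $X$ at once. Both occur in fluid mechanics when $X$ is built on $L^\infty$, where singular integrals are unbounded. The purpose of this paper is to give elementary proofs of the two main results of \cite{EM} on this subject.

\subsection{The Euler equations}
Let $\Omega$ be $\R^2$, $\T^2$ or a smooth bounded planar domain, and consider
\begin{equation}\label{Euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_{t=0}=u_0,
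\end{equation}
with $u$ tangent to $\partial\Omega$. Write $\omega=\partial_1u_2-\partial_2u_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We use only the following classical facts about a divergence-free datum $u_0\in C^1_c(\Omega)$; see also the books \cite{MB,MP}.

\begin{enumerate}
\item[(A)] (Yudovich \cite{Y}.) There is a unique global weak solution with finite energy and bounded vorticity. It is continuous in $(t,x)$, its flow $\Phi_t$ consists of area-preserving homeomorphisms, and $\omega(t,\Phi_t(x))=\omega_0(x)$.
\item[(B)] (Wolibner \cite{W}, H\"older \cite{H}, Kato \cite{K}.) If $u_0\in C^{m,\alpha}$ with $m\geq1$ and $0<\alpha<1$, this solution is bounded in $C^{m,\alpha}$ on bounded time intervals.
\end{enumerate}

\subsection{Previous ill-posedness results}
That (B) fails for $\alpha=0$ was shown independently by Bourgain and Li \cite{BL} and by Elgindi and Masmoudi \cite{EM,EM2}. Misio\l ek and Yoneda \cite{MY} showed that the solution map cannot be continuous in $C^1$. Jo and Kim \cite{JK} later gave another proof for $C^1(\T^2)$, with a solution that also leaves $H^2$. More recently, Shikh Khalil \cite{SK} obtained norm inflation in $B^1_{\infty,q}$ for $1<q<\infty$.

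\subsection{The linear result}
Let $n\geq2$ and $Rf=\mathrm{p.v.}\,K*f$, where $K$ is real, smooth on $\R^n\setminus\{0\}$, homogeneous of degree $-n$ and of mean zero on the unit sphere. Let $u$ be a bounded divergence-free vector field on $[0,\delta]\times\R^n$ with $L:=|\nabla u|_{L^\infty_{t,x}}<\infty$, and consider
\begin{equation}\label{Linear}
\partial_tf+u\cdot\nabla f=Rf,\qquad f|_{t=0}=f_0.
\end{equation}

\begin{thm}\label{LinearThm}
There is $C=C(n,R)$ such that, for $f_0\in B^{1/2}_{2n,1}(\R^n)$ and $0<t\leq\min\{\delta,1/L\}$,
\begin{equation}\label{LowerBound}
|f(t)|_{L^\infty}\geq|f_0+tRf_0|_{L^\infty}-C(1+L)t^2|f_0|_{B^{1/2}_{2n,1}}.
\end{equation}
If $R\neq0$, then \eqref{Linear} is strongly ill-posed in $L^\infty$.
\end{thm}

This contains the linear theorems of \cite[Sections 2.4 and 4]{EM}. The hypothesis on $R$ called Assumption 1 there is not needed.

\subsection{The Euler equations in $C^k$ spaces}
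The next statement contains \cite[Theorem 1.5]{EM}.

\begin{thm}\label{EulerThm}
For each integer $k\geq1$ and each $\epsilon>0$ there is a divergence-free $u_0\in C^k_c(\Omega)$ with $|u_0|_{C^k\cap L^2}<\epsilon$ whose solution has the following property.
\begin{enumerate}
\item[(I)] If $k=1$, then $\nabla u\notin L^\infty([0,\delta]\times\Omega)$ for every $\delta>0$. In particular $u\notin L^\infty([0,\delta];C^1(\Omega))$.
\item[(II)] If $k\geq2$, then $u(t)\in C^{k-1,\alpha}$ for all $\alpha\in(0,1)$, but $|D^ku(t)|_{L^\infty}=\infty$ for every $t\in(0,1]$.
\end{enumerate}
\end{thm}

\subsubsection{The initial data}
Near an interior point, and up to a small constant factor, the stream function of $u_0$ is
\begin{equation}\label{Data}
\psi_0=-x_1x_2+\frac{r^{k+1}\sin((k+3)\theta)}{\log(1/r)}.
\end{equation}
The first term is a pure strain, and a strain shifts angular frequencies by $\pm2$. It therefore moves vorticity from the frequency $k+3$ to the frequency $k+1$. The latter is resonant, because $r^{k+1}e^{i(k+1)\theta}$ is harmonic. The scale $r=2^{-j}$ then contributes about $t/j$ to $D^ku$, and these contributions have a divergent sum. When $k=1$ the quantity that grows is the strain itself. The relative sign in \eqref{Data} is chosen so that the new strain reinforces the old one.

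\subsubsection{Comparison with earlier proofs}
The arguments of \cite{EM,EM2} work with the Hessian of the pressure. They rest on a bound for the commutator of $R$ with a bi-Lipschitz change of variables, which comes from Murray's theorem \cite{M} on Calder\'on commutators. Bourgain and Li \cite{BL} combine a short-time expansion of the flow with the gluing of infinitely many pieces, and treat $k=1$ and $k\geq2$ by different methods. Their conclusions go further: the bad data are dense, and dimension three is included.

The work closest to our proof of Theorem \ref{EulerThm} is \cite{JK}. There a four-fold symmetric vorticity is stirred by a hyperbolic flow, and each scale is shown to add strain of one sign. That proof concerns $k=1$ on $\T^2$. It uses odd symmetry, a refinement of the Kiselev--\v Sver\'ak lemma \cite{KS}, and an induction that tracks the trajectories in each annulus.

The mechanism is thus not new. Pairing a linear flow with a logarithmically singular term comes from \cite{EM}, expanding the flow inside the kernel from \cite{BL}, and positivity across scales from \cite{JK}. The special role of the second angular mode of the vorticity is familiar from \cite{KS,EJ}. What we add is that the Cauchy coefficients of the conjugate velocity obey the local inequality \eqref{Key}, which replaces all of the machinery above. For Theorem \ref{LinearThm}, the point is that only an $L^\infty$ bound on $[u\cdot\nabla,R]$ is needed. Commutators of this form are a standard tool; see for instance \cite{C}.

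\subsection{Outline of the paper}
Section 2 proves Theorem \ref{LinearThm}. Section 3 contains a lemma about Fourier coefficients on circles, and Section 4 uses it to prove Theorem \ref{EulerThm}. Sections 3 and 4 are independent of Section 2.

\section{Proof of the linear theorem}

\subsection{Preliminaries and notation}
In this section $p=2n$, and $C$ depends only on $n$ and $R$. For $g\in W^{1,p}(\R^n)$ put
$$\Nn(g)=|g|_{L^p}^{1/2}|\nabla g|_{L^p}^{1/2}.$$
This quantity is invariant under dilations, and $|g|_{L^\infty}\leq C\Nn(g)$ by the Gagliardo--Nirenberg inequality. Since $R$ is bounded on $L^p$ \cite{S} and commutes with derivatives, $\Nn(Rg)\leq C\Nn(g)$. In terms of the Littlewood--Paley blocks $\Delta_j$, $j\geq-1$, the Besov norm is $\sum_j2^{j/2}|\Delta_jf|_{L^p}$. Bernstein's inequality $|\nabla\Delta_jf|_{L^p}\leq C2^j|\Delta_jf|_{L^p}$ \cite{BCD} gives
\begin{equation}\label{Blocks}
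\sum_j\Nn(\Delta_jf)\leq C|f|_{B^{1/2}_{p,1}}.
\end{equation}

Let $\Phi_t$ be the flow of $u$. Along it, \eqref{Linear} reads
$$f(t)\circ\Phi_t=f_0+\int_0^t(Rf(s))\circ\Phi_s\,ds.$$
The maps $\Phi_s\circ\Phi_t^{-1}$ preserve measure and are $e^{L|t-s|}$-Lipschitz. Picard iteration therefore gives a unique solution in $L^p$, and in $W^{1,p}$ if $f_0\in W^{1,p}$. By Gronwall's lemma,
\begin{equation}\label{Propagation}
|f(t)|_{L^p}\leq C|f_0|_{L^p},\qquad|\nabla f(t)|_{L^p}\leq C|\nabla f_0|_{L^p}
\end{equation}
for $t\leq t_*:=\min\{1,\delta,1/L\}$.

\subsection{The commutator estimate}

\begin{lemm}\label{Commutator}
For $g\in W^{1,p}$ we have $|u\cdot\nabla Rg-R(u\cdot\nabla g)|_{L^\infty}\leq CL\,\Nn(g)$.
\end{lemm}

\begin{proof}
By density we may take $0\neq g\in C_c^\infty$. At a point $x$ the commutator equals
$$\int K(x-y)\,(u(x)-u(y))\cdot\nabla g(y)\,dy.$$
Split the integral at $|x-y|=\lambda$ and integrate by parts in the outer region. The result is at most $CL$ times
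$$\int_{|x-y|<\lambda}\frac{|\nabla g(y)|}{|x-y|^{n-1}}\,dy+|g|_{L^\infty}+\int_{|x-y|>\lambda}\frac{|g(y)|}{|x-y|^{n}}\,dy.$$
By H\"older's inequality the two integrals are at most $C\lambda^{1/2}|\nabla g|_{L^p}$ and $C\lambda^{-1/2}|g|_{L^p}$. Take $\lambda=|g|_{L^p}/|\nabla g|_{L^p}$.
\end{proof}

\subsection{The equation along the flow}
Suppose first that $f_0\in W^{1,p}$, and let $D_t=\partial_t+u\cdot\nabla$. The first derivatives of $f$ and $Rf$ in $t$ and $x$ lie in $L^\infty_tL^p$, so the chain rule holds along almost every trajectory. We have
$$D_tf=Rf,\qquad D_t^2f=R^2f+u\cdot\nabla Rf-R(u\cdot\nabla f).$$
Lemma \ref{Commutator} and \eqref{Propagation} give $|D_t^2f|\leq C(1+L)\Nn(f_0)$ for $t\leq t_*$. By Taylor's formula,
$$|f(t)\circ\Phi_t-f_0-tRf_0|_{L^\infty}\leq C(1+L)t^2\Nn(f_0).$$
The function on the left depends linearly on $f_0$, and continuously in $L^p$. Hence, whenever $f_0=\sum_jg_j$ in $L^p$ with $g_j\in W^{1,p}$,
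\begin{equation}\label{Sum}
|f(t)|_{L^\infty}\geq|f_0+tRf_0|_{L^\infty}-C(1+L)t^2\sum_j\Nn(g_j),\qquad t\leq t_*.
\end{equation}
Taking $g_j=\Delta_jf_0$ and using \eqref{Blocks} proves \eqref{LowerBound} for $t\leq1$. For $t>1$ the right side of \eqref{LowerBound} is nonpositive once $C$ is large, because \eqref{Blocks} also bounds $|f_0|_{L^\infty}$ and $|Rf_0|_{L^\infty}$.

\subsection{Application of the linear estimate}
If $R\neq0$, choose $\phi\in C_c^\infty(\{1<|x|<2\})$ with $|\phi|\leq1$ and $c:=R\phi(0)>0$. Let $f_0=\epsilon\sum_{j=1}^J\phi(2^jx)$. The supports are disjoint, so $|f_0|_{L^\infty}\leq\epsilon$. Moreover $f_0(0)=0$, $Rf_0(0)=\epsilon cJ$ and $\Nn(\phi(2^j\cdot))=\Nn(\phi)$. Thus \eqref{Sum} gives
$$|f(t)|_{L^\infty}\geq\epsilon Jt\,\big(c-C(1+L)\Nn(\phi)\,t\big).$$
Fix $0<t<\min\{\epsilon,t_*\}$ so that the last factor is positive, and then take $J$ large. This proves Theorem \ref{LinearThm}. \qed

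\section{The building block: Fourier coefficients on circles}

From now on we write points as $z=x_1+ix_2=re^{i\theta}$ and vector fields as $v=v_1+iv_2$. Area measure is denoted by $dx$. For $m\in\Z$ set
$$a_m(r)=\frac1{2\pi}\int_0^{2\pi}\overline{v(z)}\,z^{-m}\,d\theta,\qquad z=re^{i\theta}.$$
For the strain $v=(x_1,-x_2)=\bar z$ we have $a_1=1$. The first part of the next lemma is the classical Cauchy--Green formula.

\begin{lemm}\label{Circles}
Let $v$ be Lipschitz and divergence-free on $\{|z|\leq r_1\}$, with curl $\omega$, and let $0<r\leq r_1$.
\begin{enumerate}
\item[(a)] For $m\in\Z$, $\displaystyle a_m(r)=a_m(r_1)+\frac i{2\pi}\int_{r<|z|<r_1}\frac{\omega}{z^{m+1}}\,dx$.
\item[(b)] For $j\geq1$, $|a_{-j}(r)|\leq r^{j+1}|\omega|_{L^\infty(|z|<r)}$.
\item[(c)] For $k\geq1$, $|a_k(r)|\leq C_k|D^kv|_{L^\infty(|z|<r)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The equations $\operatorname{div}v=0$ and $\operatorname{curl}v=\omega$ say that $(\partial_1+i\partial_2)\bar v=-i\omega$. Since $z^{-m}$ is holomorphic and $\partial_1+i\partial_2=e^{i\theta}(\partial_r+\frac ir\partial_\theta)$,
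$$\Big(\partial_r+\frac ir\partial_\theta\Big)(\bar vz^{-m})=-ir\,\omega\,z^{-m-1}.$$
Averaging in $\theta$ and integrating in $r$ gives (a). For (b), apply (a) between the radii $r'$ and $r$, and note that $a_{-j}(r')\to0$ as $r'\to0$. For (c), subtract from $v$ its Taylor polynomial of degree $k-1$ at $0$. That polynomial has only angular frequencies of absolute value less than $k$, so it does not contribute to $a_k$.
\end{proof}

\section{The Euler equations with $C^k$ data}

\subsection{The initial data}
Fix $k\geq1$. Choose the origin and $0<r_0\leq1/6$ so that the disc $\{|z|\leq2r_0\}$ lies in $\Omega$; on $\T^2$ this is a coordinate disc. Let $\chi\in C_c^\infty(\{|z|<2r_0\})$ equal $1$ on $\{|z|\leq r_0\}$. With $\psi_0$ as in \eqref{Data}, put
\begin{equation}\label{u0}
u_0=\nabla^\perp(\chi\psi_0).
\end{equation}
Let $g(r)=1/\log(1/r)$, so that $rg'=g^2$. The derivatives of order $j$ of the second term of $\psi_0$ are $O(r^{k+1-j}g)$. Hence $u_0\in C^k_c(\Omega)$, and $u_0(z)=\bar z+o(|z|)$ at the origin. Computing $\Delta\psi_0$, we find for $r\leq r_0$
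\begin{equation}\label{Omega0}
\omega_0=-\ell(r)\,r^{k-1}\sin((k+3)\theta),\qquad\ell=(4k+8)g-(2k+2)g^2-2g^3.
\end{equation}
Since $0<g<1$ there, $g\leq\ell\leq(4k+8)g$. Thus
\begin{equation}\label{Ell}
\ell>0,\qquad\lim_{r\to0}\ell(r)=0,\qquad\int_0^{r_0}\frac{\ell(r)}r\,dr=\infty.
\end{equation}

\subsection{Loss of regularity along one trajectory}

\begin{prop}\label{Main}
Let $u$ be the solution with datum \eqref{u0}. Suppose that $|\nabla u(t)|_{L^\infty}\leq M$ for all $t\in[0,\delta]$, for some $M,\delta>0$. Then there is $T\in(0,\delta]$ such that, for every $t\in(0,T]$, $u(t)$ is not in $W^{k,\infty}$ on any neighborhood of $\Phi_t(0)$.
\end{prop}

\begin{proof}
The constants $C$, and those implicit in $O(\cdot)$, depend only on $k$ and $M$.

\medskip
\noindent\emph{Step 1: The moving frame.} Put
$$v(t,z)=u(t,\Phi_t(0)+z)-u(t,\Phi_t(0)),\qquad Z_t(z)=\Phi_t(z)-\Phi_t(0).$$
Then $Z_t$ is the flow of $v$. It preserves area, and the curl of $v$, which we again call $\omega$, satisfies $\omega(t,Z_t(z))=\omega_0(z)$.

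Take $T\leq\delta$ so small that $e^{MT}\leq2$ and $|\Phi_t(0)|\leq r_0$ for $t\leq T$. Then $v(t,\cdot)$ is $M$-Lipschitz on $\{|z|\leq r_0\}$ and vanishes at $0$. For $|z|\leq r_0/2$, Gronwall's lemma gives
\begin{equation}\label{Flow}
e^{-Mt}|z|\leq|Z_t^{\pm1}(z)|\leq e^{Mt}|z|,\qquad|Z_t(z)-z|\leq2Mt|z|,
\end{equation}
where $Z_t^{-1}$ is the inverse map. Consequently
$$\frac{d}{dt}\frac1{Z_t(z)^{k+1}}=-(k+1)\frac{v(t,Z_t(z))}{Z_t(z)^{k+2}}=-(k+1)\frac{v(t,z)}{z^{k+2}}+O\Big(\frac t{|z|^{k+1}}\Big),$$
and so
\begin{equation}\label{Expansion}
\frac1{Z_t(z)^{k+1}}=\frac1{z^{k+1}}-\frac{k+1}{z^{k+2}}\int_0^tv(s,z)\,ds+O\Big(\frac{t^2}{|z|^{k+1}}\Big).
\end{equation}

\medskip
\noindent\emph{Step 2: The main inequality.} Let $a_m(t,r)$ be the coefficients of $v(t,\cdot)$, and let $b_m=\operatorname{Re}a_m$. Take $0<r<r_1\leq r_0/4$ and let $A=\{r<|z|<r_1\}$. By Lemma \ref{Circles}(a) and a change of variables,
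\begin{equation}\label{Lagrangian}
\begin{split}
a_k(t,r)-a_k(t,r_1)&=\frac i{2\pi}\int_{Z_t^{-1}(A)}\frac{\omega_0(z)}{Z_t(z)^{k+1}}\,dx\\
&=\frac i{2\pi}\int_A\frac{\omega_0(z)}{Z_t(z)^{k+1}}\,dx+O(t).
\end{split}
\end{equation}
To justify the second equality, note that the integrand is $O(|z|^{-2})$. By \eqref{Flow}, the two domains differ only inside the rings $e^{-Mt}\rho\leq|z|\leq e^{Mt}\rho$ with $\rho\in\{r,r_1\}$. The integral of $|z|^{-2}$ over each ring is $4\pi Mt$.

We insert \eqref{Expansion} in \eqref{Lagrangian} and integrate first over the circle $|z|=\rho$, on which
$$i\omega_0=-\tfrac12\ell(\rho)\rho^{k-1}\big(e^{i(k+3)\theta}-e^{-i(k+3)\theta}\big).$$
The term $z^{-k-1}$ contributes zero. For the second term,
\begin{align*}
-\frac i{2\pi}\int_0^{2\pi}\frac{\omega_0(z)\,v(s,z)}{z^{k+2}}\,d\theta
&=\frac{\ell(\rho)}{2\rho^3}\cdot\frac1{2\pi}\int_0^{2\pi}\big(e^{i\theta}-e^{-i(2k+5)\theta}\big)v(s,z)\,d\theta\\
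&=\frac{\ell(\rho)}{2\rho^2}\Big(\overline{a_1(s,\rho)}-\rho^{-2k-6}\,\overline{a_{-2k-5}(s,\rho)}\Big).
\end{align*}
By Lemma \ref{Circles}(b) and \eqref{Flow},
$$\rho^{-2k-6}|a_{-2k-5}(s,\rho)|\leq\eta:=\sup_{|z|\leq2r_1}|\omega_0|.$$
The remainder in \eqref{Expansion} contributes $O(t^2\ell(\rho)\rho^{-2})$. We integrate against $\rho\,d\rho$ and take real parts. Since $\ell>0$, we obtain
\begin{equation}\label{Key}
b_k(t,r)\geq b_k(t,r_1)-Ct+\frac{k+1}2\int_r^{r_1}\!\!\int_0^t\big(b_1(s,\rho)-\eta-Ct\big)\,ds\,\frac{\ell(\rho)}\rho\,d\rho.
\end{equation}

\medskip
\noindent\emph{Step 3: The strain stays positive.} As $r_1\to0$ we have $\eta\to0$ by \eqref{Ell}, and $b_1(0,r_1)\to1$ because $u_0=\bar z+o(|z|)$. If $k\geq2$, then $|\omega(t,z)|\leq C|z|$ for $|z|\leq r_1$, so Lemma \ref{Circles}(a) also gives $|b_1(t,r)-b_1(t,r_1)|\leq Cr_1$. Fix $r_1$ so that $\eta\leq\frac18$, $b_1(0,r_1)>\frac34$ and $Cr_1\leq\frac18$. Since $v$ is continuous, we can then decrease $T$ so that $CT\leq\frac18$ and $b_1(t,r_1)\geq\frac34$ for $t\leq T$. We claim that
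\begin{equation}\label{Positive}
b_1(t,r)>\tfrac12\qquad\text{for }0\leq t\leq T,\quad0<r\leq r_1.
\end{equation}
For $k\geq2$ this is immediate, since $b_1(t,r)\geq\frac34-\frac18$. For $k=1$, suppose that it fails, and let $r<r_1$ be the largest radius with $\min_{t\leq T}b_1(t,r)\leq\frac12$. For this $r$ the integrand in \eqref{Key} is positive. Hence $b_1(t,r)\geq\frac34-\frac18$ for all $t\leq T$, a contradiction.

\medskip
\noindent\emph{Step 4: Conclusion.} By \eqref{Key} and \eqref{Positive},
$$b_k(t,r)\geq b_k(t,r_1)-\frac18+\frac{(k+1)t}8\int_r^{r_1}\frac{\ell(\rho)}\rho\,d\rho.$$
For each $t\in(0,T]$ the right side tends to $+\infty$ as $r\to0$, by \eqref{Ell}. Lemma \ref{Circles}(c) shows that $D^kv(t)$ is not bounded on any disc centered at $0$.
\end{proof}

\subsection{Proof of Theorem \ref{EulerThm}}
Let $u$ be the solution with datum \eqref{u0}.

Let $k=1$, and suppose that $|\nabla u|\leq M$ almost everywhere on $[0,\delta]\times\Omega$. Since $u$ is continuous, $|\nabla u(t)|_{L^\infty}\leq M$ for every $t\in[0,\delta]$. Proposition \ref{Main} then says that $u(t)$ is not Lipschitz for small $t>0$, which is a contradiction.

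Let $k\geq2$. Then $u_0\in C^{k-1,\alpha}$ for every $\alpha\in(0,1)$. By (B) the solution stays in these spaces, so the hypothesis of Proposition \ref{Main} holds. Hence $|D^ku(t)|_{L^\infty}=\infty$ for all $t\in(0,T]$.

Finally, $\lambda u(\lambda t,x)$ solves \eqref{Euler} with datum $\lambda u_0$. Choose $\lambda>0$ so small that $|\lambda u_0|_{C^k\cap L^2}<\epsilon$ and, when $k\geq2$, $\lambda\leq T$. This gives (I) and (II). \qed

\begin{rema}
Norm inflation for smooth data follows from (I). Mollify the datum to get $u_0^j\in C_c^\infty(\Omega)$, no larger than $u_0$ in $C^1\cap L^2$. If $|\nabla u^j|\leq M$ on $[0,\delta]\times\Omega$ along a subsequence, the energy estimate $|u^j(t)-u(t)|_{L^2}\leq e^{Mt}|u^j_0-u_0|_{L^2}$ would pass this bound to $u$. Hence $\sup_{t\leq\delta}|\nabla u^j(t)|_{L^\infty}\to\infty$ for every $\delta>0$.
\end{rema}

\section{Conclusion}

Both theorems come from a second order expansion in time along particle paths. In the linear problem the remainder is controlled by a dilation-invariant quantity, and the scales can be summed by linearity. In the Euler problem it is controlled on each circle, and the scales can be summed because their contributions share a sign. The proof of Proposition \ref{Main} uses only incompressibility and the transport of vorticity near one particle, which is why the shape of the domain plays no role.

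\end{document}
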